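\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\eps}{\varepsilon}
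\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Similar simplices in codimension three]{Power savings for similar simplices in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B30. Secondary: 05D10, 11E12}
\keywords{Similar simplices, power saving, directional expansion}

\begin{abstract}
We study subsets of $\{1,\ldots,N\}^d$ with no similar copy of a given non-degenerate lattice $k$-simplex, and show that they have $O(N^{d-c})$ elements whenever $d \geq k+3$. A power saving was previously known for $d \geq 4k+8$, and a logarithmic saving for $d \geq 2k+5$. The proof rests on a quantitative version of the directional expansion argument of Bj\"orklund and Fish, with haystacks made of rational rotations.
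\end{abstract}
\maketitle

\section{Introduction}

Write $[N] = \{1,\ldots,N\}$. The \emph{density} of $A \subset [N]^d$ is $|A|/N^d$. By a \emph{$k$-simplex} we mean a set $\Delta$ of $k+1$ affinely independent points of $\bZ^d$, and by a \emph{similar copy} of $\Delta$ a set
\[
x + \lambda \rho \Delta, \qquad x \in \bR^d, \enskip \lambda > 0, \enskip \rho \in \mathrm{O}_d(\bR).
\]
Let $\delta_\Delta(N)$ be the largest density of a subset of $[N]^d$ containing no such copy. We say that $\Delta$ has a \emph{power saving} if $\delta_\Delta(N) = O(N^{-c})$ for some $c > 0$. The quantitative theory is concerned with two questions:
\begin{itemize}
\item How fast does $\delta_\Delta(N)$ decay?
\item How large must the codimension $d-k$ be to guarantee a power saving?
\end{itemize}

The multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK} gives $\delta_\Delta(N) \to 0$, without using rotations. For general $k$, the bounds available by this route come from hypergraph regularity \cite{Go} and are extremely weak. For triangles, the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} gives the bound $\exp(-c(\log N)^{1/600})$.

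Rotations help when there is room for them. In Euclidean space, Bourgain \cite{Bo} treated all simplices with $d \geq k+1$ by moving one vertex at a time along a sphere. In the lattice, Magyar \cite{Ma} proved that $\delta_\Delta(N) \ll (\log N)^{-c}$ when $d \geq 2k+5$. Recently Lott, Magyar and Ponagandla \cite{LMP} obtained a power saving when $d \geq 4k+8$.

Both lattice results apply the circle method to the quadratic equations which describe the simplex, and both need a codimension that grows with $k$. There is a natural obstacle near $d = 2k$. Once a facet of diameter about $N$ is placed, the last vertex must satisfy $k$ equations of size $N^2$, so one expects about $N^{d-2k}$ choices for it. For smaller $d$, the spheres in Bourgain's argument should typically carry no lattice points.

\subsection{Main combinatorial result}

We show that codimension three is enough, for every simplex.

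\begin{theorem}
\label{ThmComb}
Let $k \geq 2$ and $d \geq k+3$, and let $\Delta \subset \bZ^d$ be a $k$-simplex. There are $c, C > 0$ such that every $A \subset [N]^d$ of density $\delta \geq CN^{-c}$ contains a set $x + \lambda\rho\Delta$, where $\rho \in \SO_d(\bQ)$ and $\lambda \geq C^{-1}\delta^{1/c}N$ is an integer. In particular,
\[
\delta_\Delta(N) \leq CN^{-c}.
\]
\end{theorem}

For triangles, this lowers the dimension in \cite{LMP} from $16$ to $5$. For general simplices with $k \geq 3$ and $k+3 \leq d \leq 2k+4$, we know of no earlier bound other than those for the multidimensional Szemer\'edi theorem. Since $d \geq k$ in any case, only the dimensions $k$, $k+1$ and $k+2$ are left. We prove nothing about these.

The theorem also determines the growth of the corresponding Ramsey numbers, up to the value of the exponent.

\begin{corollary}
Let $\Delta$ be as in Theorem \ref{ThmComb}, and let $N_\Delta(m)$ be the least $N$ for which every $m$-coloring of $[N]^d$ has a monochromatic similar copy of $\Delta$. Then $m^{1/d} < N_\Delta(m) \leq m^{O(1)}$ for all $m \geq 2$.
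\end{corollary}

\begin{proof}
If $N^d \leq m$, each point can have its own color. If $N \geq (Cm)^{1/c}$, the largest color class has density at least $CN^{-c}$.
\end{proof}

\subsection{Main analytic result}

Write $\Delta = \{v_0,\ldots,v_k\}$ and assume that $v_0 = 0$. Two examples show what a proof has to overcome.

\begin{example}[Finitely many rotations are not enough]
Given $\rho \in \SO_d(\bQ)$, choose an integral linear form $\varphi$ with $\varphi(\rho v_2) = 2\varphi(\rho v_1) \neq 0$. The image under $\varphi$ of any set $x + \lambda\rho\Delta$ contains a three-term progression. Hence the preimage of a suitable translate of Behrend's set \cite{Be} has density $N^{-o(1)}$ and contains no such set. Repeating this, we can exclude any fixed finite family of rotations.
\end{example}

\begin{example}[Rational obstructions]
\label{ExRat}
Let $p$ be a prime with $v_1 \notin p\bZ^d$. Then $p\bZ^d$ contains no set $x + \lambda\rho\Delta$ for which the integer $\lambda$ and the denominators of $\rho \in \SO_d(\bQ)$ are prime to $p$.
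\end{example}

The second obstruction disappears after passing to a suitable sublattice. The following definition describes the sets we then obtain.

\begin{definition}
A \emph{grid} of side $M$ and step $q$ is a set $x + q[M]^d$, where $x \in \bZ^d$ and $q, M$ are positive integers. A set $A \subset [N]^d$ of density $\delta > 0$ is \emph{$c$-spread} if
\[
|A \cap \Gamma| \leq \delta (N/M)^c M^d \quad \textrm{for every grid $\Gamma$ of side $M \leq N$}.
\]
\end{definition}

\begin{theorem}
\label{ThmSpread}
Let $\Delta$ be as in Theorem \ref{ThmComb}. There are $c, \kappa, N_0 > 0$ such that, for $N \geq N_0$, every $c$-spread subset of $[N]^d$ contains a set $x + \lambda\rho\Delta$, where $\rho \in \SO_d(\bQ)$ and $\lambda \geq \kappa N$ is an integer.
\end{theorem}

The guiding idea is due to Bj\"orklund and Fish \cite{BF}, who used it to study volumes of simplices. Averaging along a cyclic group $\bZ y$ retains only the frequencies which annihilate $y$. They let $y$ range over a \emph{haystack}, a family in which any $d$ vectors span a finite-index subgroup. An irrational frequency then annihilates very few of the vectors. The rational frequencies are dealt with separately, by passing to a finite-index subgroup.

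We carry out this plan with polynomial bounds, for a sparse family of similar copies built as a product of independent random rational rotations and a random prime dilation. Some of the rotations move a vertex while fixing all earlier ones, as in \cite{Bo}. This supplies the spheres that typical facets lack. The dilation averages along a cyclic group, and the other rotations form haystacks. The rational frequencies are then estimated one prime at a time.

The reduction to spread sets, and the observation that they are nearly uniform at bounded scales and moduli when $c$ is small, are taken from the induction on scales in \cite{LMP}. The word ``spread'' follows Kelley and Meka \cite{KM}.

\begin{remark}
In codimension three, each vertex can move on a $3$-sphere. This gains a factor $p^{-5/4}$ at each relevant prime $p$, and the proof uses that these factors are summable. A $2$-sphere would give only $p^{-1}$.
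\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prel} constructs the random copy of $\Delta$. In Section \ref{sec:dir} we use haystacks to discard all frequencies which are far from rationals of small order, and in Section \ref{sec:rat} we estimate what remains. Theorems \ref{ThmSpread} and \ref{ThmComb} are deduced in Sections \ref{sec:spread} and \ref{sec:comb}.

\section{Preliminaries}
\label{sec:prel}

We write $e(t) = e^{2\pi i t}$, and $\|t\|$ for the distance from $t$ to $\bZ$. The number and the product of the distinct prime divisors of $n$ are $\omega(n)$ and $\rad(n)$. Implied constants may depend on $\Delta$ and $d$. The letter $C$ denotes such a constant, but when it appears in an exponent it depends only on $d$. Note that $d \geq 5$.

For $0 \leq j \leq k$, let $E_j \subset \bQ^d$ be the span of the vectors $v_i - v_{i'}$ with $i,i' \neq j$. Let $w_j \neq 0$ be the orthogonal projection of $v_j - v_i$ to $E_j^\perp$, which is the same for all $i \neq j$. Since $\dim E_j^\perp = d-k+1 \geq 4$, we can fix a rational subspace $W_j$ with
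\[
w_j \in W_j \subset E_j^\perp, \qquad \dim W_j = 4.
\]
Put $\Lambda_j = W_j \cap \bZ^d$. After replacing $\Delta$ by an integer dilate, we may assume that $w_j \in \Lambda_j$ for all $j$. If a linear map $h$ fixes $W_j^\perp$ pointwise, then for $i,i' \neq j$,
\begin{equation}
\label{hinge}
h(v_i - v_{i'}) = v_i - v_{i'}, \qquad h(v_j - v_i) = v_j - v_i + (h-1)w_j.
\end{equation}

\subsection{Rational rotations}

\subsubsection{Hecke points}
Let $\pi : \bG \to \SO_d$ be the spin cover, for the standard inner product. For a prime $p$, let $\widetilde K_p$ be the preimage of $\SO_d(\bZ_p)$ in $\bG(\bQ_p)$, and put $K_p = \pi(\widetilde K_p)$. Thus $K_p$ is the kernel of the spinor norm on $\SO_d(\bZ_p)$. It is an open normal subgroup of index at most $8$. We put $K_\infty = \SO_d(\bR)$ and $K = K_\infty \times \prod_p K_p$. Compact groups carry their Haar probability measures.

A function $\phi$ on $K$ has \emph{level $q$} if $\phi(g)$ depends only on $g_\infty$ and on $g$ modulo $q$. We let $\|\phi\|_{\Lip}$ be the sum of its supremum norm and its Lipschitz constant in $g_\infty$. The next lemma is an instance of the equidistribution of Hecke points (see \cite{COU}). We include the standard argument, to make the uniformity clear.

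\begin{lemma}[Hecke points]
\label{LemmaHecke}
For every large prime $P \equiv 1 \pmod 4$ there is a non-empty finite set $\cH(P) \subset \SO_d(\bQ)$ with the following properties. If $\tau \in \cH(P)$, then $P\tau$ is an integer matrix and $\tau \in K_p$ for all $p \neq P$. If $\phi$ has level $q$ and $P \nmid q$, then
\[
\Big| \bE_{\tau \in \cH(P)} \phi(\tau) - \int_K \phi \Big| \ll q^{d^2} P^{-1/(2d^2)} \|\phi\|_{\Lip}.
\]
\end{lemma}

\begin{proof}
Normalize the Haar measure on $\bG(\bA)$ so that $\widetilde K = \bG(\bR) \times \prod_p \widetilde K_p$ has measure one. The quotient $\Omega = \bG(\bQ) \backslash \bG(\bA)$ has finite volume.

The lattice $\bZ_P^d$ is an orthogonal sum of $\lfloor d/2 \rfloor$ hyperbolic planes and at most one line. So the simply connected, almost simple group $\bG$ is split of rank at least two over $\bQ_P$, and $\widetilde K_P$ is hyperspecial. Let $\alpha$ be the highest root of the corresponding split torus, and let $a = \alpha^\vee(P)$. In a hyperbolic basis, $\pi(a)$ is diagonal with entries in $\{P,1,P^{-1}\}$.

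We use two known results. By strong approximation \cite[Theorem 7.12]{PR}, $\bG(\bQ)\bG(\bQ_P)$ is dense in $\bG(\bA)$, so the $\bG(\bQ_P)$-invariant vectors in $L^2(\Omega)$ are constant. By Oh's theorem \cite[Theorem 1.1]{Oh}, applied with the single root $\alpha$, the following holds in every unitary representation of $\bG(\bQ_P)$ without invariant vectors: the matrix coefficient at $a$ of two $\widetilde K_P$-invariant unit vectors is $O(P^{-1/2})$, with an absolute constant.

Let $\phi_1,\phi_2 \in L^2(\widetilde K)$ be independent of the $P$-coordinate. Extend them by zero, and put $\Phi_i(x) = \sum_{\gamma \in \bG(\bQ)} \phi_i(\gamma x)$. As $\bG(\bQ) \cap \widetilde K$ is finite, $\|\Phi_i\|_2 \ll \|\phi_i\|_2$. Let $\widetilde{\cH}$ be the finite set $\bG(\bQ) \cap \widetilde K a^{-1} \widetilde K$, and let $\nu = \vol(\widetilde K_P \cap a\widetilde K_P a^{-1})$. Unfolding gives
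\begin{align*}
\nu \sum_{\gamma \in \widetilde{\cH}} \int_{\widetilde K} \phi_1(x)\phi_2(\gamma x)\,dx
&= \int_\Omega \Phi_1(x)\Phi_2(xa)\,dx \\
&= \frac{\int \phi_1 \int \phi_2}{\vol(\Omega)} + O\big(P^{-1/2}\|\phi_1\|_2\|\phi_2\|_2\big),
\end{align*}
where the $P$-coordinate of $\gamma$ is ignored on the left. The choice $\phi_1 = \phi_2 = 1$ shows that $\nu|\widetilde{\cH}| = \vol(\Omega)^{-1} + O(P^{-1/2})$.

Now take $\phi_2 = \phi \circ \pi$ and $s = P^{-1/(2d^2)}$. Let $\phi_1$ be the multiple with integral one of the indicator function of
\[
\{x \in \widetilde K : |\pi(x_\infty) - 1| \leq s, \enskip \pi(x) \equiv 1 \bmod q\}.
\]
Then $\|\phi_1\|_2 \ll (q/s)^{d^2/2}$, and the integral on the left is $\phi(\pi(\gamma)) + O(s\|\phi\|_{\Lip})$. Since $\pi$ is two-to-one on $\widetilde{\cH}$, the lemma holds with $\cH(P) = \pi(\widetilde{\cH})$.
\end{proof}

\subsubsection{Haystacks}
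We need a finite version, for matrices, of the notion introduced in \cite{BF}.

\begin{definition}[$\alpha$-haystack]
A finite set $\cH \subset M_d(\bQ)$ is an \emph{$\alpha$-haystack} if every subset with more than $\alpha|\cH|$ elements spans $M_d(\bQ)$.
\end{definition}

\begin{lemma}
\label{LemmaHaystack}
There is $\eta \in (0,1/3]$, depending only on $d$, such that $\cH(P)$ is a $P^{-\eta}$-haystack for all large $P$.
\end{lemma}

\begin{proof}
A subset which does not span lies in a set $\{g : \tr(gM) = 0\}$, where $M$ is a real matrix of norm one. Cover $\SO_d(\bR)$ by finitely many translates of a bounded Cayley chart. In each chart, $\tr(gM)$ is a polynomial of bounded degree divided by a fixed function of size $\asymp 1$. The connected group $\SO_d(\bR)$ spans $M_d(\bR)$, so this polynomial is non-zero, and by compactness its norm is $\gg 1$. The Remez inequality \cite{BG} shows that $\{g : |\tr(gM)| \leq s\}$ has measure $O(s^b)$, for some $b = b(d) > 0$.

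Apply Lemma \ref{LemmaHecke} with $q = 1$ to the function $\max(0,1 - |\tr(gM)|/s)$. The subset has relative size $O(s^b + s^{-1}P^{-1/(2d^2)})$, and we take $s = P^{-1/(4d^2)}$.
\end{proof}

\subsubsection{Rotations about a facet}
Let $D = 8\prod_j |w_j|^2\det\Lambda_j$, where $\det$ denotes the Gram determinant. Let $R_x$ be the reflection in the hyperplane $x^\perp$.

\begin{lemma}
\label{LemmaHinges}
For every $j$ and every large prime $P \equiv 1 \pmod D$, there is a set $\cS_j(P) \subset \SO_d(\bQ)$ with $|\cS_j(P)| \gg P$ such that every $\sigma \in \cS_j(P)$ fixes $W_j^\perp$ pointwise, $P^2\sigma$ is an integer matrix, and the vectors $\sigma w_j$ are distinct.
\end{lemma}

\begin{proof}
By Kloosterman's theorem \cite[Chapter 11]{Iw}, the number of $x \in \Lambda_j$ with $|x|^2 = m$ is
\[
c_j\, m \prod_p \beta_p(m) + O(m^{4/5}),
\]
where $c_j > 0$ and the $\beta_p$ are the local densities. Take $m = nP$ with $n = |w_j|^2$. If $p \mid D$, then $P$ is the square of a unit in $\bZ_p$, so $\beta_p(nP) = \beta_p(n) > 0$. Moreover $\beta_p(nP) \geq 1-p^{-2}$ for $p \nmid DP$, and $\beta_P(nP) = 1 + O(1/P)$. Hence there are $\gg P$ such vectors. Those orthogonal to $w_j$ lie in a fixed ternary lattice, and so number at most $P^{1/2+o(1)}$.

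We can thus keep $\gg P$ of the vectors so that none is orthogonal to $w_j$, no two are opposite, and all are congruent modulo $n^2$. Let $x_0$ be one of them, and let $\cS_j(P)$ consist of the products $R_{x_0}R_x$. The integer matrices $nPR_x = nP - 2xx^T$ are congruent modulo $n^2$. Therefore
\[
n^2P^2R_{x_0}R_x \equiv (nPR_{x_0})^2 \equiv 0 \pmod{n^2},
\]
and $P^2R_{x_0}R_x$ is integral. Finally, $R_xw_j - w_j$ is a non-zero multiple of $x$, so it determines $x$.
\end{proof}

\subsection{Spread sets and their spectra}

We fix $\eps > 0$, sufficiently small in terms of $d$. Until the end of Section \ref{sec:spread}, we assume that $0 < c \leq \eps^{k+2}$, that $N$ is large, and that $A \subset [N]^d$ is $c$-spread with density $\delta$. All estimates are uniform in $c$ and $A$, and $o(1)$ refers to $N \to \infty$. Put
\[
F = \delta^{-1}1_A, \qquad B = 1_{[N]^d}, \qquad \mathscr F = \{F, B, F-B\}.
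\]
Grids of side one show that $\delta \geq N^{-c}$. So every $f \in \mathscr F$ is supported in $[N]^d$ and satisfies
\begin{equation}
\label{fbounds}
|f| \leq N^c, \qquad \sum_x |f(x)|^2 \leq N^{d+c}, \qquad \sum_{x \in \Gamma}|f(x)| \leq 2(N/M)^cM^d,
\end{equation}
for all grids $\Gamma$ of side $M \leq N$. Its Fourier transform $\widehat f(\xi) = \sum_x f(x)e(-\xi\cdot x)$ is bounded by $2N^d$.

\subsubsection{The rational spectrum}
Let $\fM(Q)$ be the set of $\xi \in \bT^d$ within distance $Q/N$ of a rational point of order at most $Q$. For a prime $P$, let $\fE_P$ be the set of $\xi$ within distance $N^{-4/5}$ of a rational point whose order is at most $N^{1/5}$ and divisible by $P$. The balls which make up $\fM(N^{1/5})$ are disjoint.

Fix a smooth function $\chi : \bR^d \to [0,1]$, equal to $1$ for $|\beta| \leq 1$ and to $0$ for $|\beta| \geq 2$. The letter $t$ will index powers of two. Put $\chi_1 = \chi$, and $\chi_t(\beta) = \chi(\beta/t) - \chi(2\beta/t)$ for $t \geq 2$. For $f \in \mathscr F$, we define functions on $Y = \bR^d \times \prod_p\bZ_p^d$ by
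\[
f_{r,t}(y,z) = \sum_{\zeta \in \bT^d \textrm{ of order } r} e(\zeta\cdot z)\int_{\bR^d}\widehat f(\zeta+\beta)\chi_t(N\beta)e(\beta\cdot y)\,d\beta.
\]
We also regard these as functions on $\bZ^d$, through the diagonal embedding. For a power of two $Q \leq N^{1/10}$, put
\[
f^{Q} = \sum_{r,t \leq Q}f_{r,t}.
\]
On $\bZ^d$, this applies to $f$ a Fourier multiplier with values in $[0,1]$, which equals $1$ on $\fM(Q)$ and is supported within $2Q/N$ of the points of order at most $Q$. In particular,
\begin{equation}
\label{l1}
\int_{\bT^d}\big|\widehat{f^Q}\big| \ll Q^{2d+1}.
\end{equation}

\subsubsection{Choice of primes}
The next lemma uses the bounded overlap argument by which \cite{BF} finds an annihilator of small spectral measure.

\begin{lemma}[Primes with small spectral mass]
\label{LemmaPrimes}
For each $0 \leq i \leq k$ there is a prime $P_i \equiv 1 \pmod D$ in $[N^{\eps^{i+1}},2N^{\eps^{i+1}}]$ such that
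\[
\int_{\fE_{P_i}}|\widehat f|^2 \leq N^{d+c}P_i^{-1/2}, \quad \textrm{for all $f \in \mathscr F$}.
\]
\end{lemma}

\begin{proof}
There are $\gg N^{\eps^{i+1}}/\log N$ candidates $P$, and an integer below $N$ is divisible by $O(1)$ of them. So each $\xi$ lies in $O(1)$ of the sets $\fE_P$. By \eqref{fbounds}, $\sum_P\sum_f\int_{\fE_P}|\widehat f|^2 \ll N^{d+c}$, and we take the $P$ with the smallest contribution.
\end{proof}

We fix such primes, and put $\Pi = P_0(P_1\cdots P_k)^3$. Then
\begin{equation}
\label{sizes}
P_{i+1} \leq 2P_i^{\eps}, \qquad N^c \leq P_k^\eps, \qquad \Pi \leq N^{2\eps}.
\end{equation}

\subsection{A random similar copy}

Let $X = N/(8d\,\Pi\max_i|v_i|)$. Choose, independently and uniformly, a prime $\ell \in [X,2X]$, rotations $\tau_i \in \cH(P_i)$ for $0 \leq i \leq k$, and rotations $\sigma_j \in \cS_j(P_j)$ for $1 \leq j \leq k$. Set
\[
\lambda = \ell\,\Pi, \qquad \rho = \tau_0\tau_1\cdots\tau_k\,\sigma_1\cdots\sigma_k, \qquad u_i = \lambda\rho v_i.
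\]
The matrix $\Pi\rho$ is integral, so $u_i \in \bZ^d$. Moreover $\lambda \asymp N$ and $|u_i| \leq N/(4d)$. By \eqref{hinge}, $\sigma_jv_i = v_i$ for $i \neq j$, and hence
\begin{equation}
\label{indep}
u_0,\ldots,u_{j-1} \textrm{ do not depend on } \sigma_j.
\end{equation}
We count copies of $\Delta$ with the form
\[
\cC(f_0,\ldots,f_k) = N^{-d}\,\bE\sum_{x \in \bZ^d}\prod_{i=0}^kf_i(x+u_i).
\]

\section{Directional expansion}
\label{sec:dir}

Put $C_1 = 4d^2+4$. For $1 \leq j \leq k$, let $Q_j$ be the power of two in $[P_j^{C_1},2P_j^{C_1})$, and let $Q_0 = Q_1^{k+1}$. By \eqref{sizes},
\begin{equation}
\label{Qsizes}
Q_0 \leq P_0^{C\eps}, \qquad 2Q_i \leq P_j^{C\eps} \leq P_j^{1/k} \quad (1 \leq j < i \leq k).
\end{equation}
The goal of this section is the following reduction.

\begin{proposition}[Removing the irrational spectrum]
\label{PropMinor}
For all $f_0,\ldots,f_k \in \mathscr F$,
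\[
\cC(f_0,\ldots,f_k) = \cC(f_0^{Q_0},\ldots,f_k^{Q_k}) + o(1).
\]
\end{proposition}

We derive it from the next lemma, which is proved afterwards.

\begin{lemma}[Haystacks and large multipliers]
\label{LemmaMultiplier}
Let $1 \leq j \leq k$ and $\zeta_{j+1},\ldots,\zeta_k \in \fM(P_j^{1/k})$, and define
\[
m(\xi) = \bE\,\Big|\bE_{\sigma_j}\,e\Big(\xi\cdot u_j + \sum_{i>j}\zeta_i\cdot u_i\Big)\Big|^2.
\]
If $m(\xi) > 3P_j^{-\eta}$, then $\xi \in \fM(Q_j)\cup\fE_{P_0}\cup\cdots\cup\fE_{P_{j-1}}$.
\end{lemma}

\subsection{Proof of Proposition \ref{PropMinor} assuming Lemma \ref{LemmaMultiplier}}

We replace $f_j$ by $f_j^{Q_j}$ for $j = k,k-1,\ldots,1$ in turn. With $g = f_j - f_j^{Q_j}$, the error at step $j$ is
\[
\cC\big(f_0,\ldots,f_{j-1},g,f_{j+1}^{Q_{j+1}},\ldots,f_k^{Q_k}\big).
\]
Expand the last $k-j$ functions by Fourier inversion. By \eqref{l1} and \eqref{Qsizes}, the error is at most $P_j^{C\eps}\sup|J|$, where
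\[
J = N^{-d}\,\bE\sum_x\Big(\prod_{i<j}f_i(x+u_i)\Big)\,g(x+u_j)\,e\Big(\sum_{i>j}\zeta_i\cdot(x+u_i)\Big)
\]
and the supremum is over all $\zeta_i \in \fM(P_j^{1/k})$.

The product over $i<j$ is bounded by $N^{kc}$ and vanishes unless $x \in [N]^d$. By \eqref{indep}, it does not depend on $\sigma_j$. We take the average over $\sigma_j$ inside, and apply the Cauchy--Schwarz inequality in $x$ and the remaining random variables. Parseval's identity then gives
\[
|J|^2 \leq N^{2kc-d}\int_{\bT^d}|\widehat g(\xi)|^2m(\xi)\,d\xi.
\]
Here $m \leq 1$ and $|\widehat g| \leq |\widehat f_j|$, and $\widehat g$ vanishes on $\fM(Q_j)$. By \eqref{fbounds} and Lemmas \ref{LemmaMultiplier} and \ref{LemmaPrimes},
\[
|J|^2 \leq N^{(2k+1)c}\Big(3P_j^{-\eta} + \sum_{i<j}P_i^{-1/2}\Big).
\]
So the error is $O(P_j^{C\eps-\eta/2}) = o(1)$.

Finally, the Fourier transform of $x \mapsto \prod_{i\geq1}f_i^{Q_i}(x+u_i)$ is supported within $2kQ_1/N$ of points of order at most $Q_1^k$, and hence in $\fM(Q_0)$. Replacing $f_0$ by $f_0^{Q_0}$ therefore causes no error. \qed

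\subsection{Proof of Lemma \ref{LemmaMultiplier}}

Write $P = P_j$ and $S(\theta) = \bE_\ell\,e(\ell\theta)$. Vinogradov's estimate \cite[Chapter 25]{Da} and partial summation give
\[
S(\theta) \ll \big(q^{-1/2} + X^{-1/5} + (q/X)^{1/2}\big)(\log X)^5
\]
whenever $|\theta - a/q| \leq q^{-2}$ and $\gcd(a,q) = 1$. By Dirichlet's theorem we can arrange that $q \leq X/P$ and $\|q\theta\| \leq P/X$. If $q > P$, the bound is $o(P^{-1/3})$. Hence
\begin{equation}
\label{vino}
|S(\theta)| \geq P^{-\eta} \implies \|q\theta\| \leq P/X \enskip \textrm{for some $1 \leq q \leq P$}.
\end{equation}

\emph{Step 1: $\xi$ almost annihilates many directions.}
Lift $\xi$ to $\bR^d$. Let $\sigma_j'$ be an independent copy of $\sigma_j$, and define $\rho'$ by using it in place of $\sigma_j$. Expanding the square, we get $m(\xi) = \bE\,S(\theta)$, where
\[
\theta = \xi\cdot\Pi(\rho-\rho')v_j + \theta_1, \qquad \theta_1 = \sum_{i>j}\zeta_i\cdot\Pi(\rho-\rho')v_i.
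\]
The probability that $\sigma_j = \sigma_j'$ is $O(1/P)$. As $m(\xi) > 3P^{-\eta}$, the event that $\sigma_j \neq \sigma_j'$ and $|S(\theta)| \geq P^{-\eta}$ has probability greater than $P^{-\eta}$. We fix all rotations except $\tau_j$ so that this event occurs for more than $P^{-\eta}|\cH(P)|$ values of $\tau_j$. Call these values \emph{good}.

The vectors $\Pi(\rho-\rho')v_i$ are integral and have length $O(N/X)$. Let $r \leq P$ be the product of the orders of the rational points which approximate the $\zeta_i$. Then $\|r\theta_1\| \ll P^2/X$. Together with \eqref{vino}, this gives, for each good $\tau_j$, a positive integer $q(\tau_j) \leq P^2$ such that
\begin{equation}
\label{annih}
\|q(\tau_j)\,\xi\cdot\Pi(\rho-\rho')v_j\| \ll P^3/X.
\end{equation}

\emph{Step 2: using the haystack.}
We factor $\Pi(\rho-\rho')v_j = U(P\tau_j)y$, where $y = Vy_1$ and
\begin{gather*}
U = \lambda_U\,\tau_0\cdots\tau_{j-1}, \qquad V = \lambda_V\,\tau_{j+1}\cdots\tau_k\,\sigma_1\cdots\sigma_{j-1}, \qquad y_1 = P^2(\sigma_j-\sigma_j')w_j, \\
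\lambda_U = \prod_{0\leq i<j}P_i, \qquad \lambda_V = \prod_{1\leq i<j}P_i^2\prod_{i>j}P_i^3.
\end{gather*}
The matrices $U$ and $V$ are integral, and $\lambda_U\lambda_V = \Pi/P^3$. The vector $y_1$ is integral and non-zero, with $|y_1| \ll P^2$. None of these depends on $\tau_j$. With $\xi' = U^T\xi$, we have
\[
\xi\cdot\Pi(\rho-\rho')v_j = \sum_{a,b=1}^d(P\tau_j)_{ab}\,\xi'_a\,y_b.
\]
By Lemma \ref{LemmaHaystack}, there are $d^2$ linearly independent good values of $\tau_j$. The integer matrices $P\tau_j$ form the rows of a $d^2\times d^2$ matrix, whose determinant is non-zero and whose minors are $O(P^{d^2})$. Let $q_1$ be the absolute value of this determinant, multiplied by the $d^2$ integers $q(\tau_j)$. Put $H = P^{4d^2}$. Cramer's rule and \eqref{annih} show that
\begin{equation}
\label{tensor}
1 \leq q_1 \leq H, \qquad \|q_1\xi'_a\,y_b\| \leq H/X \quad \textrm{for all $a,b$}.
\end{equation}

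\emph{Step 3: locating $\xi$.}
Fix $a$, and let $z \in \bZ^d$ be a nearest lattice point to $q_1\xi_a'y$. By \eqref{tensor} and \eqref{sizes},
\[
|z_by_{b'} - z_{b'}y_b| \leq 2H|y|/X \ll H\Pi/X = o(1)
\]
for all $b,b'$. These integers therefore vanish, and $z$ is parallel to $y$. Let $\gamma$ and $\gamma_1$ be the greatest common divisors of the entries of $y$ and $y_1$, respectively. Then $z = n_ay/\gamma$ for an integer $n_a$, and $|q_1\xi_a' - n_a/\gamma| \ll H/(X|y|)$. Put $n = (n_1,\ldots,n_d)$. Since $|y| \geq \lambda_V$ and $\xi = \lambda_U^{-2}U\xi'$, we obtain
\[
\Big|\xi - \frac{Un}{q_1\gamma\lambda_U^2}\Big| \ll \frac{H}{X\lambda_U\lambda_V} \ll \frac{HP^3}{N}.
\]
So $\xi$ is within $Q_j/N$ of this rational point.

As $V^Ty = \lambda_V^2y_1$, the integer $\gamma$ divides $\lambda_V^2\gamma_1$. The order of the rational point therefore divides $q_1\gamma_1(\Pi/P^3)^2$, which is at most $N^{1/5}$. If the order is divisible by some $P_i$ with $i<j$, then $\xi \in \fE_{P_i}$. Otherwise it is at most $q_1\gamma_1\prod_{i>j}P_i^6 \leq Q_j$, and $\xi \in \fM(Q_j)$. \qed

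\section{Rational spectrum and local averages}
\label{sec:rat}

We now turn to the frequencies which survive Proposition \ref{PropMinor}. Example \ref{ExRat} shows that spreadness must play a role here.

\begin{proposition}[The rational spectrum of a spread set]
\label{PropMajor}
Let $\gamma > 0$. If $c$ is small enough and $N$ is large enough, in terms of $\gamma$ and $\Delta$, then
\[
|\cC(f_0^{Q_0},\ldots,f_k^{Q_k})| \leq \gamma
\]
whenever $f_0,\ldots,f_k \in \mathscr F$ and at least one of them equals $F-B$.
\end{proposition}

The proof replaces $\tau_0$ by a random element of $K$. We equip $Y_\infty = \bR^d$ with the measure $N^{-d}dy$, each $Y_p = \bZ_p^d$ with Haar measure, and $Y$ with the product measure. Given $\lambda$ and $\rho_1 = \tau_1\cdots\tau_k\sigma_1\cdots\sigma_k$, we attach to $(x,g) \in Y\times K$ the vertices
\[
x_i = x + g\lambda\rho_1v_i \in Y.
\]
This makes sense because $\lambda\rho_1$ is an integer matrix. For functions on $Y$, put
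\begin{gather*}
I(\Phi_0,\ldots,\Phi_k) = \int_K\int_Y\prod_{i=0}^k\Phi_i(x_i)\,dx\,dg, \\
\|\Phi\|_* = \sup_{y,z}\,(1+|y|/N)^{d+1}|\Phi(y,z)|.
\end{gather*}
Note that $\|\Phi\|_1, \|\Phi\|_2 \ll \|\Phi\|_*$. We call a prime \emph{ordinary} if it does not divide $\lambda$, and write $n'$ for the largest divisor of $n$ composed of ordinary primes.

In the next three lemmas, $f,f_i \in \mathscr F$ and $r,t,r_i,t_i \leq Q_0$. We put $\Phi_i = (f_i)_{r_i,t_i}$ and $q = r_0\cdots r_k$.

\begin{lemma}[Sizes of the components]
\label{LemmaSizes}
We have $\|f_{r,t}\|_* \ll 2^{\omega(r)}(rt)^c$. Moreover, for fixed $r$ and $t$, the norm $\|(F-B)_{r,t}\|_2$ tends to zero as $c \to 0$ and $N \to \infty$.
\end{lemma}

\begin{lemma}[Passing to local averages]
\label{LemmaTransfer}
We have
\[
\cC(\Phi_0,\ldots,\Phi_k) = \bE\,I(\Phi_0,\ldots,\Phi_k) + O\big(Q_0^CP_0^{-1/(2d^2)}\big),
\]
where the expectation is over $\lambda$ and $\rho_1$.
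\end{lemma}

\begin{lemma}[Decay of local averages]
\label{LemmaDecay}
Let $0 \leq j \leq k$, and let $s$ be the product of the ordinary primes which divide $q$ but not $r_j$. Then, uniformly in $\lambda$ and $\rho_1$,
\[
|I(\Phi_0,\ldots,\Phi_k)| \ll C^{\omega(q)}\,t_j^{-1/2}\,(r_j's)^{-5/4}\,\|\Phi_j\|_2\prod_{i\neq j}\|\Phi_i\|_*.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{PropMajor} assuming Lemmas \ref{LemmaSizes}--\ref{LemmaDecay}}

Expand each $f_i^{Q_i}$ into its components. There are at most $Q_0^{2k+2}$ tuples $(r_i,t_i)_{i=0}^k$, so by \eqref{Qsizes} the errors in Lemma \ref{LemmaTransfer} add up to $o(1)$. It remains to bound the sum of $|I|$ over all tuples, for fixed $\lambda$ and $\rho_1$.

In Lemma \ref{LemmaDecay} we always have $r_j's \geq \rad(q')$. For every $\theta > 0$,
\begin{equation}
\label{euler}
\sum_{r_0,\ldots,r_k\geq1}\ \sum_{t_0,\ldots,t_k}\rad(q')^{-9/8}\prod_{i=0}^k(r_it_i)^{-\theta} \ll_\theta 1.
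\end{equation}
Indeed, the sums over the $t_i$ are geometric, and the sum over the $r_i$ is an Euler product. Its factors are $1+O_\theta(p^{-9/8})$ at ordinary primes, and $O_\theta(1)$ at the $k+2$ other primes. We divide the tuples into three classes.

First suppose that $q \neq q'$. Since $Q_0 < P_0 < \ell$, some $r_j$ is divisible by a prime $P_i$ with $i \geq 1$. The frequencies of $\Phi_j$ lie in $\fE_{P_i}$, so Lemma \ref{LemmaPrimes} gives $\|\Phi_j\|_2^2 \leq N^cP_k^{-1/2}$. Apply Lemma \ref{LemmaDecay} with this $j$, together with Lemma \ref{LemmaSizes}, the divisor bound, and \eqref{euler} with a sufficiently small fixed $\theta$. These tuples contribute
\[
\ll P_k^{\eps}\,N^{(k+1)c}\,P_k^{-1/4} = o(1).
\]

Next suppose that $q = q'$. Let $Z = \max_ir_it_i$, and choose $j$ with $r_jt_j = Z$. Then
\[
t_j^{-1/2}(r_js)^{-5/4} \leq Z^{-1/8}\rad(q)^{-9/8}.
\]
Since $q \leq Z^{k+1}$ and $(k+1)c \leq 1/32$, Lemma \ref{LemmaSizes} and the divisor bound give $C^{\omega(q)}\prod_i\|\Phi_i\|_* \ll Z^{1/16}$. Hence $|I| \ll Z^{-1/16}\rad(q)^{-9/8}$. By \eqref{euler} with $\theta = 1/(32k+32)$, the tuples with $q = q'$ and $Z > Z_0$ contribute $O(Z_0^{-1/32})$. We choose $Z_0$, independently of $c$ and $N$, so that this is less than $\gamma/3$.

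There are boundedly many tuples with $Z \leq Z_0$. For these we use Lemma \ref{LemmaDecay} with an index $j$ such that $f_j = F-B$. By Lemma \ref{LemmaSizes}, they contribute less than $\gamma/3$ once $c$ is small and $N$ is large. \qed

\subsection{Proof of Lemma \ref{LemmaSizes}}

Let $\psi$ be the inverse Fourier transform of $\chi_t(N\,\cdot)$ on $\bR^d$, so that $|\psi(y)| \ll (t/N)^d(1+t|y|/N)^{-2d-2}$. By orthogonality,
\[
\sum_{r_1\mid r}f_{r_1,t}(y,z) = r^d\sum_{x\equiv z \bmod r}f(x)\psi(y-x).
\]
Tile the residue class of $z$ by grids of step $r$ and side $\lceil N/(rt)\rceil$. Each fills a cube of side $\asymp N/t$, and by \eqref{fbounds} the sum of $|f|$ over each is $O((rt)^{c-d}N^d)$. On the support of $f$ we have $1+|y|/N \ll 1+t|y-x|/N$. Summing over the grids, we see that the right-hand side is $O((rt)^c(1+|y|/N)^{-d-1})$. M\"obius inversion proves the first claim.

Now let $f = F-B$. Fix an integer $n \geq 1$ and put $M = \lfloor N/(rn)\rfloor$. The cube $[rnM]^d$ splits into grids $\Gamma$ of step $r$ and side $M$. The rest of $[N]^d$ contributes $O(rnN^{d-1+c})$ to $\sum|f|$. Let $f(\Gamma)$ be the sum of $f$ over $\Gamma$. As $A$ is spread, $f(\Gamma) \leq ((2rn)^c-1)M^d$. Since $\sum_xf(x) = 0$, this one-sided bound implies that
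\[
\sum_\Gamma|f(\Gamma)| \ll \big((2rn)^c - 1 + rnN^{c-1}\big)N^d.
\]
If $\zeta$ has order $r$ and $|\beta| \leq 2t/N$, then $e(-(\zeta+\beta)\cdot x)$ varies by $O(t/n)$ on each $\Gamma$. Hence
\[
N^{-d}|\widehat f(\zeta+\beta)| \ll (2rn)^c - 1 + rnN^{c-1} + t/n.
\]
By Plancherel's theorem, $\|f_{r,t}\|_2$ is at most $O((rt)^{d/2})$ times the right-hand side. We choose $n$ large, and then $c$ small and $N$ large. \qed

\subsection{Proof of Lemma \ref{LemmaTransfer}}

Fix $\lambda$ and $\rho_1$, and let $\phi(g) = \int_Y\prod_i\Phi_i(x_i)\,dx$. This function has level $q \leq Q_0^{k+1}$, and $P_0 \nmid q$. From the definition of the components, $|\Phi_i| \leq Q_0^C$ and $|\nabla_y\Phi_i| \leq Q_0^C/N$. The vertex $x_0 = x$ does not depend on $g$, and $\|\Phi_0\|_1 \leq Q_0^C$ by Lemma \ref{LemmaSizes}. Since $\lambda \ll N$, it follows that $\|\phi\|_{\Lip} \leq Q_0^C$.

For fixed $z$, the function $y \mapsto \prod_i\Phi_i(y+u_i,z+u_i)$ is a Schwartz function. Its Fourier transform is supported in the ball of radius $2(k+1)Q_0/N < 1/q$. Poisson summation over each residue class modulo $q$ gives
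\[
N^{-d}\sum_{x\in\bZ^d}\prod_i\Phi_i(x+u_i) = \phi(\tau_0).
\]
We average over $\tau_0$ and apply Lemma \ref{LemmaHecke}. \qed

\subsection{Proof of Lemma \ref{LemmaDecay}}

We begin with a lower bound for orbits modulo prime powers.

\begin{lemma}
\label{LemmaOrbits}
Let $\Lambda$ be a positive definite integral lattice of rank $n \geq 2$. For each prime $p$, let $G_p$ be an open subgroup of $\mathrm O(\Lambda\otimes\bZ_p)$, with index bounded independently of $p$. Then the $G_p$-orbit of a primitive vector $a \in \Lambda\otimes\bZ_p$ has $\gg p^{e(n-1)}$ elements modulo $p^e$, uniformly in $p$, $e$ and $a$.
\end{lemma}

\begin{proof}
We may take $G_p$ to be the whole group. Suppose that $p \geq 5$ and $p \nmid \det\Lambda$. The cubic polynomial $|x|^2(a\cdot x)$ is non-zero modulo $p$, so its value is a unit for at least $(1-3/p)p^{en}$ classes $x$ modulo $p^e$. For these, $R_x \in G_p$ and $R_xa - a$ is a unit multiple of $x$. Each value of $R_xa$ modulo $p^e$ thus comes from at most $p^e$ classes, which gives the bound.

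Now fix one of the finitely many other primes. The differential of $g \mapsto ga$ at the identity has image $a^\perp$, of dimension $n-1$. By the implicit function theorem, some coordinate projection of $G_pa$ to $\bZ_p^{n-1}$ contains a ball, whose radius can be chosen locally uniformly in $a$. The primitive vectors form a compact set, so the radius is bounded below.
\end{proof}

For a set $\cP$ of places, let $Y_\cP$ and $K_\cP$ be the corresponding partial products. The vertices $x_i$ are defined on $Y_\cP\times K_\cP$ as before. A frequency on $Y_\cP$ has a real part $\beta$ and a rational part $\zeta$. We say that $\Phi \in L^2(Y_\cP)$ has \emph{type $(r,t)$} if, for all its frequencies, $\zeta$ has order exactly $r$ and, when $t \geq 2$, also $|\beta| \geq t/(2N)$. If $\infty \notin \cP$, we take $t = 1$. The function $f_{r,t}$ has type $(r,t)$.

\begin{lemma}[Moving one vertex]
\label{LemmaVertex}
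Let $\Phi \in L^2(Y_\cP)$ have type $(r,t)$, and suppose that $\Psi \in L^2(Y_\cP\times K_\cP)$ depends only on the vertices $x_i$ with $i \neq j$. Then
\[
\Big|\iint\Phi(x_j)\,\Psi\,dx\,dg\Big| \ll C^{\omega(r)}\,t^{-1/2}(r')^{-5/4}\|\Phi\|_2\|\Psi\|_2.
\]
\end{lemma}

\begin{proof}
If $p$ is $\infty$ or an ordinary prime, let $H_p$ be the group of all $h \in K_p$ which fix $W_j^\perp$ pointwise. At these places $\rho_1$ normalizes $K_p$, since it lies in $\SO_d(\bR)$ or $\SO_d(\bZ_p)$. At the other primes, let $H_p$ be trivial.

Fix $i_0 \neq j$, and use $(x_{i_0},g)$ as coordinates. For $h \in \prod_{p\in\cP}H_p$, the substitution $g \mapsto g\rho_1h\rho_1^{-1}$ preserves the measure. By \eqref{hinge}, it fixes all $x_i$ with $i \neq j$ and moves $x_j$ to $x_j + g\lambda\rho_1(h-1)w_j$. We average over $h$, apply the Cauchy--Schwarz inequality, and then use Plancherel's theorem in $x_j$. The square of the integral is at most $\|\Phi\|_2^2\|\Psi\|_2^2$ times the supremum, over the frequencies $\xi = (\xi_p)$ of $\Phi$, of
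\[
\prod_{p\in\cP}m_p(\xi_p), \qquad m_p(\xi_p) = \int_{K_p}\Big|\int_{H_p}e(\xi_p\cdot g\lambda\rho_1hw_j)\,dh\Big|^2dg \leq 1.
\]
It suffices to show that $m_\infty \ll 1/t$, and that $m_p \ll p^{-5e/2}$ when $p$ is ordinary and $\xi_p$ has order $p^e$.

For the real place we may assume that $t \geq 2$. Expand the square, and use that the Fourier transform of the uniform measure on the unit sphere of $\bR^d$ is $O(1/|\beta|)$. This gives
\[
m_\infty(\beta) \ll \iint\frac{dh\,dh'}{\lambda|\beta|\,|hw_j - h'w_j|} \ll \frac1t,
\]
because $\lambda \asymp N$ and $hw_j$ is uniformly distributed on a $3$-sphere.

Now let $p$ be ordinary, and write $\xi_p = a/p^e$ with $a$ primitive. For $\varphi \in \operatorname{Hom}(\Lambda_j,\bZ/p^e\bZ)$, put $T(\varphi) = \int_{H_p}e(\varphi(hw_j)/p^e)\,dh$. The group $H_p$ restricts to an open subgroup of $\mathrm O(\Lambda_j\otimes\bZ_p)$. Its index is at most $16$ when $p \nmid \det\Lambda_j$, since $\Lambda_j\otimes\bZ_p$ is then an orthogonal summand of $\bZ_p^d$. The vector $w_j$ is a fixed multiple of a primitive vector. So Lemma \ref{LemmaOrbits} and Parseval's identity give
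\begin{equation}
\label{parseval}
\sum_\varphi|T(\varphi)|^2 = \frac{p^{4e}}{|H_pw_j \bmod p^e|} \ll p^e.
\end{equation}

We have $m_p(\xi_p) = \int|T(\varphi_b)|^2dg$, where $b = \lambda\rho_1^Tg^Ta$ modulo $p^e$ and $\varphi_b(x) = b\cdot x$. The vector $b$ is uniformly distributed on the $K_p$-orbit of the primitive vector $\lambda\rho_1^Ta$. This orbit has $\gg p^{e(d-1)}$ elements by Lemma \ref{LemmaOrbits}, and $|b|^2$ is constant on it.

Since $\Lambda_j$ is primitive in $\bZ^d$, the solutions $b$ of $\varphi_b = \varphi$ form a coset of $W_j^\perp\cap\bZ^d$ modulo $p^e$. This lattice has rank $d-4 \geq 1$. Fix a primitive vector $z$ in it, and split the coset into $p^{e(d-5)}$ lines $\{b+nz\}$. On each line, prescribing $|b+nz|^2$ is a quadratic congruence in $n$ with the fixed leading coefficient $|z|^2$. Completing the square shows that it has $O(p^{e/2})$ solutions modulo $p^e$. Hence each $\varphi$ occurs as $\varphi_b$ with probability
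\[
\ll p^{e(d-5)}\,p^{e/2}\,p^{-e(d-1)} = p^{-7e/2}.
\]
Together with \eqref{parseval}, this gives $m_p(\xi_p) \ll p^{-5e/2}$.
\end{proof}

We now iterate this estimate. Let $\cP$ be a finite set of ordinary primes and let $J \subset \{0,\ldots,k\}$. For $i \in J$, let $\phi_i$ be a function on $Y_\cP$ of type $(n_i,1)$, and suppose that each $p \in \cP$ divides some $n_i$. We claim that
\begin{equation}
\label{recursion}
\Big|\iint\prod_{i\in J}\phi_i(x_i)\,dx\,dg\Big| \ll \prod_{p\in\cP}\big(Cp^{-5/4}\big)\prod_{i\in J}\|\phi_i\|_\infty.
\end{equation}
We argue by induction on $|J|$. If $J$ is empty, so is $\cP$. Otherwise pick $j \in J$, and let $\cP_1$ be the set of primes dividing $n_j$. The function $\phi_j$ depends only on the coordinates in $\cP_1$. Once these coordinates are fixed, each other $\phi_i$ becomes a function on $Y_{\cP\setminus\cP_1}$ of type $(\widetilde n_i,1)$, where $\widetilde n_i$ is the part of $n_i$ prime to $n_j$. Integrate their product over the coordinates in $\cP\setminus\cP_1$. The result is a function $\Psi$ of the $\cP_1$-components of the vertices $x_i$ with $i \neq j$, and by induction
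\[
\|\Psi\|_\infty \ll \prod_{p\in\cP\setminus\cP_1}\big(Cp^{-5/4}\big)\prod_{i\in J\setminus\{j\}}\|\phi_i\|_\infty.
\]
Lemma \ref{LemmaVertex}, applied on $Y_{\cP_1}$, now gives \eqref{recursion}.

To prove Lemma \ref{LemmaDecay}, note that $\Phi_j$ does not depend on the coordinates at the primes dividing $s$. We integrate $\prod_{i\neq j}\Phi_i(x_i)$ over these coordinates first. By \eqref{recursion}, the result is a function $\Psi$ of the remaining components of the vertices $x_i$, $i \neq j$, with
\[
|\Psi| \ll C^{\omega(s)}s^{-5/4}\prod_{i\neq j}\|\Phi_i\|_*\,(1+|x_{i,\infty}|/N)^{-d-1}.
\]
In particular, $\|\Psi\|_2 \ll C^{\omega(s)}s^{-5/4}\prod_{i\neq j}\|\Phi_i\|_*$. We conclude by applying Lemma \ref{LemmaVertex} to $\Phi_j$ and $\Psi$ at the remaining places. \qed

\section{Proof of Theorem \ref{ThmSpread}}
\label{sec:spread}

Since $|u_i| \leq N/(4d)$, all the points $x+u_i$ lie in $[N]^d$ for at least $(N - N/(2d) - 2)^d$ values of $x$. So $\cC(B,\ldots,B) \geq 1/3$ for large $N$. By multilinearity,
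\[
\cC(F,\ldots,F) - \cC(B,\ldots,B) = \sum_{j=0}^k\cC(\underbrace{B,\ldots,B}_{j},F-B,F,\ldots,F).
\]
By Propositions \ref{PropMinor} and \ref{PropMajor}, we can choose $c$ and $N_0$, depending only on $\Delta$ and $d$, so that for $N \geq N_0$ each term on the right is at most $1/(6k+6)$ in absolute value. Then $\cC(F,\ldots,F) \geq 1/6$. Hence there are $x \in \bZ^d$ and values of $\lambda$ and $\rho$ such that $x + \lambda\rho v_i \in A$ for all $i$. By construction $\rho \in \SO_d(\bQ)$, and $\lambda$ is an integer with $\lambda \gg N$. \qed

\section{Proof of Theorem \ref{ThmComb}}
\label{sec:comb}

Let $c$, $\kappa$ and $N_0$ be as in Theorem \ref{ThmSpread}, and let $A \subset [N]^d$ have density $\delta \geq (N_0/N)^c$. Among all grids $\Gamma$ of side $M \leq N$, choose one which maximizes $|A\cap\Gamma|\,M^{c-d}$. Write it as $x_1 + q[M_1]^d$, and let $\delta_1$ be the density of
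\[
A_1 = \{x \in [M_1]^d : x_1 + qx \in A\}.
\]
If $\Gamma$ is a grid of side $M \leq M_1$, then so is $x_1 + q\Gamma$. By maximality, $|A_1\cap\Gamma| \leq \delta_1M_1^cM^{d-c}$, which says that $A_1$ is $c$-spread.

Comparison with the grid $[N]^d$ gives $\delta_1M_1^c \geq \delta N^c$. Since $\delta_1 \leq 1$, we get $M_1 \geq \delta^{1/c}N \geq N_0$. By Theorem \ref{ThmSpread}, $A_1$ contains a set $x + \lambda\rho\Delta$ with $\rho \in \SO_d(\bQ)$ and an integer $\lambda \geq \kappa M_1$. Therefore
\[
(x_1 + qx) + q\lambda\rho\Delta \subset A, \qquad q\lambda \geq \kappa\,\delta^{1/c}N,
\]
and the theorem holds with $C = \max(N_0^c,\kappa^{-1})$. \qed

\begin{thebibliography}{99}

\bibitem{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Simplices in large sets and directional expansion in ergodic actions}, arXiv preprint, January 2024.

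\bibitem{Bo} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\bR^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem{Go} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{Iw} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Amer. Math. Soc., 1997.

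\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, \emph{Quasipolynomial bounds for the corners theorem}, arXiv preprint, 2025.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science (2023), 933--973.

\bibitem{LMP} A. Lott, \'A. Magyar and N. R. Ponagandla, \emph{Power-saving density bounds for $K$-point configurations in $\bZ^d$}, arXiv:2609.13126.

\bibitem{Ma} \'A. Magyar, \emph{$k$-point configurations in sets of positive density of $\bZ^n$}, Duke Math. J. \textbf{146} (2009), 1--34.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002), 133--192.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\end{thebibliography}

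\end{document}
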